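# Light deflection by lenses of arbitrary shape in asymptotically flat IR modified Hořava gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing calculations of light deflection in IR modified Hořava gravity assume the spherical Kehagias–Sfetsos (KS) field, and the analytic solar system formula also assumes that the coupling $\omega$ is large. We remove both assumptions at leading order in the gravitational potential. For every smooth, compactly supported, nonnegative density and every $\omega>0$, the deflection is uniquely given by $\boldsymbol\alpha=(2-3\omega\partial_\omega)\int\nabla_\perp\Psi\,dz$, where $\Psi$ solves one Hessian equation. We obtain its expansion through fourth order in the inverse impact parameter $1/b$, with coefficients exact in $\omega$. A nonspherical lens can have a Hořava correction of order $b^{-3}$. This dominates the known $b^{-4}$ term at large distance, and some rays are then bent more than in general relativity. The orientation-averaged deflection nevertheless has a positive integrated deficit. We derive lower bounds on $\omega$ that hold for any shape of the lens, and apply the results to the Sun, Jupiter, the Earth and the double pulsar.

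## I. Introduction

Hořava gravity gives up Lorentz invariance at short distances in exchange for power-counting renormalizability [1]. Kehagias and Sfetsos found an infrared modification with a Minkowski vacuum and a static spherical solution [2]. This solution depends on the mass $M$ and on one coupling $\omega$, and it tends to the Schwarzschild solution of general relativity (GR) as $\omega\to\infty$.

Light bending is a standard test of this model. Harko, Kovács and Lobo evaluated the solar deflection numerically [3]. Liu, Lu, Yu and Lu [4] solved the orbit equation for $\omega\gg M/r^3$. The leading terms of their formula are
$$
\alpha\simeq\frac{4M}{b}-\frac{15\pi M^2}{8\omega b^4}.\tag{1}
$$
They concluded that light is bent less than in GR, and that $\omega M_\odot^2>8.3\times10^{-15}$. Horváth et al. later treated all $\omega$ numerically and applied the result to 57 lens galaxies [5], and Enolskii et al. studied the general geodesics [6]. All these works use the spherical vacuum metric, even when the lens is an oblate planet or a galaxy. The field equations are nonlinear, so a general lens cannot be built by superposing KS fields.

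The closest results without symmetry concern a different theory, scalar-tensor four-dimensional Einstein–Gauss–Bonnet gravity, which shares the KS metric. There Clifton et al. [7] and Toniato and Richarte [8] found the correction to $g_{00}$ for general matter, to first order in the coupling. Light deflection also needs the correction to the spatial metric, which lies beyond their post-Newtonian order.

Our aim is the deflection law for an arbitrary lens and arbitrary $\omega$. One of the two equations that we obtain has the form of the static cubic Galileon equation, whose branches were analysed by Nicolis and Rattazzi [9]. It is a Hessian equation in the sense of Caffarelli, Nirenberg and Spruck [10], and entire solutions of such equations were constructed by Wang and Bao [11]. We include an existence proof by standard methods because we need decay estimates and differentiability in $\omega$. The reduction of Hořava gravity to this system, the solution for the lapse, and the resulting deflection theorems are new to our knowledge.

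Section II derives the weak-field equations. Section III states the general solution for photons, and Section IV proves it. Section V gives constraints on $\omega$, Section VI compares them with other work, and Section VII concludes. The signature is $(-,+,+,+)$, the units are $G=c=1$, and we write
$$a=1/\omega .$$

## II. The asymptotically flat weak field in deformed Hořava gravity

For $\lambda=1$ and $\Lambda_W=0$, the action of Ref. [2] in ADM variables $(N,N^i,g_{ij})$ is
$$
S=\frac1{16\pi}\int dt\,d^3x\,N\sqrt g\Big[K_{ij}K^{ij}-K^2+\mathcal R-2a\big(Z_{ij}Z^{ij}-\tfrac38\mathcal R^2\big)\Big]+S_m .\tag{2}
$$
Here $Z_{ij}=\mathcal R_{ij}-\ell C_{ij}$, and $C_{ij}$ is the Cotton tensor. In the notation of Refs. [2,4], $\omega=16\mu^2/\kappa^2$ and $\ell=2/(\mu w^2)$. Matter is minimally coupled, with energy density $\varrho$ and stress $S_{ij}$. As in Refs. [3–5], light follows null geodesics.

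For symmetric $3\times3$ matrices define
$$
\sigma_2(B,B')=\tfrac12(\operatorname{tr}B\operatorname{tr}B'-B\cdot B'),\qquad \sigma_2(B)=\sigma_2(B,B),
$$
where the dot denotes full contraction. For functions on flat space, $\sigma_2[f,g]$ means $\sigma_2(D^2f,D^2g)$, and $\sigma_2[f]=\sigma_2[f,f]$.

In terms of the Schouten tensor $A_{ij}=\mathcal R_{ij}-\frac14\mathcal Rg_{ij}$, the potential in (2) is four times the left side of
$$
\operatorname{tr}A+a\sigma_2(A)+a\ell A\cdot C-\tfrac12a\ell^2C\cdot C=4\pi\varrho .\tag{3}
$$
This is the static equation obtained by varying $N$.

A conformal variation $\delta g_{ij}=-2\chi g_{ij}$ gives $\delta A_{ij}=\nabla_i\nabla_j\chi$ and $\delta C^{ij}=5\chi C^{ij}$. Both $C^{ij}$ and $g^{ij}\operatorname{tr}A-A^{ij}$ are divergence free. The trace of the static equation for $g_{ij}$ is therefore
$$
\begin{aligned}
&\big[g^{ij}+a(g^{ij}\operatorname{tr}A-A^{ij}+\ell C^{ij})\big]\nabla_i\nabla_jN\\
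&\qquad=N\big[\operatorname{tr}A-a\sigma_2(A)-2a\ell A\cdot C+\tfrac32a\ell^2C\cdot C+4\pi S^i{}_i\big].
\end{aligned}\tag{4}
$$
For time-independent fields with a shift, the additional gravitational terms are quadratic in $N^i$.

The KS solution has
$$N^2=1/g_{rr}=1+\omega r^2\Big(1-\sqrt{1+4M/\omega r^3}\Big).$$
Its departure from GR is measured by $M/\omega r^3$, which need not be small when $M/r$ is small. We therefore let the potentials tend to zero while keeping the ratio of density to $\omega$ fixed.

**Proposition.** Consider a family of time-independent solutions of (2) on $\mathbb R^3$, with coupling $a/\epsilon$ and any fixed $\ell$. Suppose that as $\epsilon\to0$
$$
\frac{N-1}{\epsilon}\to\Phi,\quad \frac{g_{ij}-\delta_{ij}}{\epsilon}\to h_{ij},\quad \frac{N^i}{\epsilon}\to0,\quad \frac{\varrho}{\epsilon}\to\rho,\quad \frac{S_{ij}}{\epsilon}\to0,
$$
locally uniformly with all derivatives. Suppose also that $\Phi\to0$ and $\partial^nh=O(r^{-1-n})$ at infinity. Then $h_{ij}=-2\Psi\delta_{ij}$ up to a spatial gauge transformation, with $\Psi\to0$ at infinity, and
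$$
\Delta\Psi+a\sigma_2[\Psi]=4\pi\rho,\tag{5}
$$
$$
L\Phi=\Delta\Psi-a\sigma_2[\Psi],\tag{6}
$$
where
$$
L=L^{ij}\partial_i\partial_j,\qquad L^{ij}=(1+a\Delta\Psi)\delta^{ij}-a\,\partial_i\partial_j\Psi .
$$

*Proof.* Write the linearized Schouten tensor of $h$ as $A^{(1)}=D^2\Psi+H$, where $\Psi$ is the decaying solution of $\Delta\Psi=\operatorname{tr}A^{(1)}$. Then $H$ is square integrable and traceless. It is transverse by the Bianchi identity, and the linearized Cotton tensor is $\operatorname{curl}H$.

In the equation for $g_{ij}$, the only term of order $\epsilon^0$ is the linear part of the variation of the higher-derivative potential. After integration by parts, the quadratic part of $\int(Z\cdot Z-\frac38\mathcal R^2)$ is $\int|H-\ell\operatorname{curl}H|^2$, with no contribution from $\Psi$. The two helicity components of $H$ in Fourier space thus satisfy
$$k^2(1\mp\ell k)^2\hat H_\pm=0 .$$
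A square-integrable function supported on a null set vanishes, so $H=0$. The perturbation $h_{ij}+2\Psi\delta_{ij}$ then has zero linearized curvature and is pure gauge.

It follows that $A/\epsilon\to D^2\Psi$ and $C/\epsilon\to0$. Dividing (3) and (4) by $\epsilon$ and taking the limit gives (5) and (6). ∎

The limit is independent of $\ell$. It allows Newtonian supporting stresses, which are $O(\epsilon^2)$, and Newtonian rotation, whose shift is $O(\epsilon^{3/2})$. The system is invariant under $(\rho,\Psi,\Phi,a)\to(\epsilon\rho,\epsilon\Psi,\epsilon\Phi,a/\epsilon)$, so we now drop $\epsilon$.

The theorems below are exact statements about (5) and (6). We neglect ordinary post-Newtonian corrections, as (1) does, and we do not construct nonspherical solutions of (2) at finite $\epsilon$.

## III. Motion of photons: general solution

A *lens* will mean a smooth, compactly supported density $\rho\ge0$ of mass $M>0$, with its centre of mass at the origin. Its Newtonian potential is $U$, with $\Delta U=4\pi\rho$.

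The weak-field metric has refractive index $1-V$, where $V=\Phi+\Psi$. By Fermat's principle, the direction of a ray travelling along $z$ changes by $-\boldsymbol\alpha$, where
$$
\boldsymbol\alpha(x,y)=\int_{-\infty}^{\infty}\nabla_\perp V\,dz .\tag{7}
$$
The ray may pass through the lens. In GR, $V=2U$.

**Theorem 1 (deflection law).** For every lens and every $\omega>0$, Eqs. (5) and (6) have exactly one smooth solution vanishing at infinity. It is real analytic in $a\ge0$, and
$$
\Phi=(1-3\omega\partial_\omega)\Psi,\qquad
\boxed{\ \boldsymbol\alpha=(2-3\omega\partial_\omega)\int_{-\infty}^\infty\nabla_\perp\Psi\,dz\ }\tag{8}
$$
with derivatives taken at fixed $\rho$. At every point,
$$
0<-V\le 2^{2/3}B(\tfrac13,\tfrac13)\,(\omega M^2)^{1/3}<8.42\,(\omega M^2)^{1/3},\tag{9}
$$
where $B$ is Euler's beta function.

Thus the Shapiro delay is always positive. In contrast with GR, the delay per unit length is bounded however strongly the mass is concentrated.

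For each lens, analyticity gives a series that converges when $\omega$ is large enough:
$$
V=\sum_{n\ge0}\frac{2+3n}{\omega^n}\Psi_n,\qquad \Psi_0=U,\qquad
\Delta\Psi_n=-\sum_{j+k=n-1}\sigma_2[\Psi_j,\Psi_k].\tag{10}
$$
The identity $2\sigma_2[U]=\nabla\cdot(\Delta U\,\nabla U)-\frac12\Delta|\nabla U|^2$ integrates the first correction:
$$
V=2U+\frac5{4\omega}\left[|\nabla U|^2+2\nabla\cdot\int\frac{(\rho\nabla U)(\mathbf x')}{|\mathbf x-\mathbf x'|}\,d^3x'\right]+O(\omega^{-2}).\tag{11}
$$

The next theorem replaces (1), with no expansion in $1/\omega$. Put $\zeta=x+iy$, $b=|\zeta|$ and $\Theta=\Psi+2V$.

**Theorem 2 (distant rays).** The deflection equals the GR deflection produced by the density
$$
\rho_L=\rho-\frac{\sigma_2[\Psi,\Theta]}{8\pi\omega},\tag{12}
$$
which has the same mass and centre of mass as $\rho$. For a fixed lens and fixed $\omega$, as $b\to\infty$,
$$
\alpha_x-i\alpha_y=\frac4\zeta\left[M+\frac{q_2}{\zeta^2}+\frac{q_3}{\zeta^3}-\frac{15\pi M^2}{32\,\omega b^3}\right]+O(b^{-5}).\tag{13}
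$$
Here $q_n=\int\zeta^n\rho_L\,d^3x$, taken as a limit over cylinders about the $z$ axis. In particular,
$$
q_2=\int\zeta^2\rho\,d^3x-\frac1{8\pi\omega}\int(\Psi_x+i\Psi_y)(\Theta_x+i\Theta_y)\,d^3x ,\tag{14}
$$
where subscripts on potentials denote partial derivatives.

Whenever the last integral is nonzero, the leading Hořava correction to the radial deflection is proportional to $b^{-3}\cos2(\varphi-\varphi_0)$, with $\varphi=\arg\zeta$. Some rays are then bent more than in GR. Section V shows that this happens for rotating fluid bodies at all sufficiently large $\omega$.

Inequalities survive after averaging. Let $\bar\alpha(b)$ be the radial deflection averaged over all rays at distance $b$ from the origin. Let $\bar\alpha_{\rm GR}$ and $\bar\alpha_\Psi$ be the same averages with $V$ replaced by $2U$ and by $\Psi$. The quantity $\bar\alpha_\Psi$ is the part of the deflection caused by spatial curvature.

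**Theorem 3 (bounds for any shape).** The following hold for every lens and every $\omega>0$.

(a) The integrated deficit $\mathcal D=\int_0^\infty(\bar\alpha_{\rm GR}-\bar\alpha)\,b^2\,db$ is finite and positive. With $I=\int r^2\rho\,d^3x$,
$$
\mathcal D=\frac1{3\pi\omega}\int\nabla\Psi\cdot\nabla\Theta\,d^3x,\qquad
\omega^2\ge\frac{128M^5}{9\mathcal D^2(4I+3\mathcal D)} .\tag{15}
$$

(b) If $0\le\eta<1$ and $\bar\alpha(b)\ge(1-\eta)\,4M/b$ for all $b\ge b_0$, then
$$
\omega>\frac{(1-\eta)^3M}{75\,b_0^3}.\tag{16}
$$

(c) The KS field maximizes the curvature part. With $\xi=M/\omega b^3$,
$$
\bar\alpha_\Psi(b)\le\frac{4M}{b}\int_0^{\pi/2}\frac{\sin\theta\,d\theta}{1+\sqrt{1+4\xi\sin^3\theta}} .\tag{17}
$$
Equality holds if and only if $\Psi$ is the KS potential for $r\ge b$.

## IV. Solution of the field and photon equations

We repeatedly use the maximum principle in the following form. If $L^{ij}$ is continuous and positive definite, $Lf\ge0$, and $f\to0$ at infinity, then $f\le0$.

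### A. Ellipticity and uniqueness

If $P^\circ$ is the traceless part of a symmetric matrix $P$, then
$$\sigma_2(P)=\tfrac13(\operatorname{tr}P)^2-\tfrac12|P^\circ|^2 .$$
So $\sigma_2$ is a Lorentzian quadratic form. For $\sigma_2(P)>0$ and any symmetric $Q$, the reverse Cauchy–Schwarz inequality reads
$$
\sigma_2(P,Q)^2\ge\sigma_2(P)\,\sigma_2(Q).\tag{18}
$$
Also $\sigma_2(P,Q)>0$ when $P$ and $Q$ lie in the same timelike cone. These are the quadratic case of Gårding's inequalities [12].

Let $\Psi$ be a decaying solution of (5), and put $P=\mathbb 1+2aD^2\Psi$. Direct expansion gives
$$
\sigma_2(P)=3+16\pi a\rho,\qquad \sigma_2(P,Q)=L^{ij}Q_{ij}.\tag{19}
$$
Hence $(\operatorname{tr}P)^2\ge9$. By continuity, either $\operatorname{tr}P\ge3$ everywhere or $\operatorname{tr}P\le-3$ everywhere; compare Ref. [9]. In the second case $\Delta\Psi\le-3/a$, and the spherical means of $\Psi$ would tend to $-\infty$. The first case therefore holds. Since $\Psi\not\equiv0$, the strong maximum principle gives
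$$
\Delta\Psi\ge0,\qquad \Psi<0 .\tag{20}
$$

We have $2L^{ij}=\delta^{ij}\operatorname{tr}P-P^{ij}$ and $|P|^2\le(\operatorname{tr}P)^2-6$. The eigenvalues of $2L^{ij}$ therefore lie between $3/\operatorname{tr}P$ and $2\operatorname{tr}P$, so $L$ is elliptic.

Because (5) is quadratic, two decaying solutions with nonnegative densities satisfy
$$
\tfrac12(L+\tilde L)(\Psi-\tilde\Psi)=4\pi(\rho-\tilde\rho).\tag{21}
$$
Thus $\rho\ge\tilde\rho$ implies $\Psi\le\tilde\Psi$. In particular $\Psi$ is unique. The maximum principle applied to (6) shows that $\Phi$ is unique too.

### B. Existence

For a radial function put $Y=\Psi'/r$. The left side of (5) is then $r^{-2}[r^3(Y+aY^2)]'$. If $m(r)$ is the enclosed mass, the decaying solution is given by
$$
Y+aY^2=\frac{m(r)}{r^3},\qquad Y\ge0 .\tag{22}
$$
The choice $m\equiv M$ defines $Y_{\rm KS}$ and $\Psi_{\rm KS}$.

For a general lens we apply the continuity method to the densities $s\rho$, $0\le s\le1$, starting from $\Psi=0$. We use the weighted Hölder spaces $\mathcal X=C^{2,\vartheta}_{-1/2}$ and $\mathcal Y=C^{0,\vartheta}_{-5/2}$, where the subscript is the decay power. The left side of (5) is a polynomial map $\mathcal X\to\mathcal Y$ with derivative $L$.

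*Openness.* At a solution, $L$ is uniformly elliptic, and its coefficients approach $\delta^{ij}$ at a power rate. Such operators are Fredholm between these spaces, and $\Delta$ is an isomorphism [13]. The homotopy $(1-t)\Delta+tL$ shows that $L$ has index zero. The maximum principle makes it injective, so it is invertible and the implicit function theorem applies.

*Closedness.* We need three estimates, uniform in $s$.

First, choose a smooth, radial, compactly supported $\rho_+\ge\rho$. Equations (20)–(22) give $\Psi_+\le\Psi\le0$, so $|\Psi|\le c/(1+r)$.

Second, differentiate (5) to obtain $\sigma_2(P,D^2\Psi_k)=4\pi s\,\partial_k\rho$. By (18) and (19), $\sigma_2[\Psi_k]\le(4\pi\partial_k\rho)^2/3$. Applying $\Delta$ to (5) now gives
$$
L\Delta\Psi=4\pi s\Delta\rho-2a\sum_k\sigma_2[\Psi_k]\ge-c_1 ,
$$
where $c_1\ge0$ depends only on $a$ and $\rho$. Also $L\Psi=8\pi s\rho-\Delta\Psi$. With a fixed unit of length, it follows that
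$$
L(\Delta\Psi-\Psi)\ge\Delta\Psi-c_1-8\pi\sup\rho .
$$
The nonnegative function $\Delta\Psi-\Psi$ vanishes at infinity and so attains its maximum. At that point $\Delta\Psi\le c_1+8\pi\sup\rho$. Hence everywhere
$$
0\le\Delta\Psi\le c_1+8\pi\sup\rho+\sup|\Psi| .
$$
By Section IV A, this bounds $D^2\Psi$ and makes $L$ uniformly elliptic. The function $\sqrt{\sigma_2}$ is concave on the timelike cone. The Evans–Krylov and Schauder estimates [14] therefore bound all local derivatives.

Third, for large $r=|\mathbf x_0|$ consider $r^{-2}\Psi(\mathbf x_0+r\mathbf y)$ on $|\mathbf y|\le\frac12$. This function is $O(r^{-3})$, has bounded Hessian, and solves the same vacuum equation. Evans–Krylov gives a uniform interior Hölder bound on its Hessian. The vacuum equation can be read as the linear homogeneous equation $(\Delta+L)\Psi=0$, so Schauder estimates give
$$
|\partial^n\Psi|\le c_n(1+r)^{-1-n}.\tag{23}
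$$

These bounds give compactness in $\mathcal X$, so a solution exists at $s=1$. The analytic implicit function theorem and uniqueness show that $\Psi\in\mathcal X$ is analytic in $a$. This includes $a=0$, where $L=\Delta$.

### C. The lapse

Write $\dot\Psi=\partial_a\Psi$. The definition of $L$ and the $a$ derivative of (5) give
$$
L\Psi=\Delta\Psi+2a\sigma_2[\Psi],\qquad L\dot\Psi=-\sigma_2[\Psi].
$$
So $\Psi+3a\dot\Psi$ solves (6) and vanishes at infinity. It must equal $\Phi$. Since $a\partial_a=-\omega\partial_\omega$, this proves (8).

Combining these relations with (5), we also obtain
$$
L(2V-\Psi)=3\Delta\Psi\ge0,\qquad L(V+\Psi)=12\pi\rho .\tag{24}
$$

### D. Moments and distant rays

For any two functions,
$$2\sigma_2[f,g]=\partial_i\partial_j(f_ig_j)-\Delta(\nabla f\cdot\nabla g).$$
Suppose that $f$ obeys (23) and $g\in\mathcal X$. Then we may integrate by parts against any polynomial of degree at most two, with no boundary terms. The zeroth and first moments of $\sigma_2[f,g]$ vanish, and
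$$
\int x_ix_j\,\sigma_2[f,g]\,d^3x=\int\big(f_{(i}g_{j)}-\delta_{ij}\nabla f\cdot\nabla g\big)\,d^3x .\tag{25}
$$

Apply $2+3a\partial_a$ to (5). Since $\Theta=5\Psi+6a\dot\Psi$, the result is
$$\Delta V=8\pi\rho-a\sigma_2[\Psi,\Theta].$$
This proves (12) and the statements about its mass and centre of mass. Equation (14) follows from (25).

Similarly, $\Delta\Psi$ has integral $4\pi M$ and no first moment, while
$$\Delta\dot\Psi=-\sigma_2[\Psi]-2a\sigma_2[\Psi,\dot\Psi]$$
has no zeroth or first moment. Both sources are $O(r^{-11/2})$, so their absolute second moments are finite. The multipole expansion and interior estimates give
$$\Psi=-M/r+O(r^{-3}),\qquad \dot\Psi=O(r^{-3}),$$
with the corresponding bounds on derivatives. As $\sigma_2[M/r]=-3M^2/r^6$, we find
$$
\rho_L=\frac{15aM^2}{8\pi r^6}+O(r^{-8}),\qquad
\Sigma\equiv\int\rho_L\,dz=\frac{45aM^2}{64\,b^5}+O(b^{-7}).
$$

Equation (7) is equivalent to
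$$\alpha_x-i\alpha_y=4\int\frac{\Sigma(\zeta')}{\zeta-\zeta'}\,d^2\zeta' .$$
Split $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0$ is smooth, circularly symmetric and equal to $45aM^2/64b^5$ at large $b$. Its contribution is $4/\zeta$ times its mass inside radius $b$. Its mass outside that radius is $15\pi aM^2/32b^3$.

For $\Sigma_1=O(b^{-7})$, use
$$
\frac1{\zeta-\zeta'}=\sum_{n=0}^3\frac{\zeta'^n}{\zeta^{n+1}}+\frac{\zeta'^4}{\zeta^4(\zeta-\zeta')} .
$$
The last term contributes $O(b^{-5})$, because $\zeta'^4\Sigma_1=O((1+|\zeta'|)^{-3})$. Adding the two parts gives (13) and proves Theorem 2.

### E. Comparison with the KS field

Let $\bar\Psi(r)$ be the spherical mean of $\Psi$ about any chosen centre. The matrix $\bar P=\mathbb 1+2aD^2\bar\Psi$ is the average of $O^TP(O\mathbf x)O$ over rotations $O$ about that centre. Each of these matrices lies in the strictly convex set $\{\sigma_2\ge3,\ \operatorname{tr}>0\}$. Hence $\sigma_2(\bar P)\ge3$.

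With $Y=\bar\Psi'/r\ge0$, this says that $r^3(Y+aY^2)$ is nondecreasing. Its limit at infinity is $M$, because $\int\Delta\Psi=4\pi M$. Therefore
$$
\bar\Psi'(r)\le\Psi'_{\rm KS}(r)\qquad\text{for all }r>0.\tag{26}
$$
Equality at $r_0$ forces $\sigma_2(\bar P)=3$ for all $r\ge r_0$. Strict convexity then gives $P=\bar P$ there, and decay gives $\Psi=\Psi_{\rm KS}$ there. Integrating (26) along a ray, with $r=b/\sin\theta$, proves Theorem 3(c).

Now integrate (26) from $0$ to $\infty$. Since the centre is arbitrary, at every point
$$
-\Psi\le\int_0^\infty rY_{\rm KS}\,dr=\frac12\int_0^\infty\Big(\frac{M}{Y+aY^2}\Big)^{2/3}dY=\tfrac12B(\tfrac13,\tfrac13)(\omega M^2)^{1/3}.\tag{27}
$$

To transfer this bound to light, let $\Psi^*$ and $P^*$ belong to the density $16\rho$. We claim that
$$
\tfrac12\Psi^*\le V\le\tfrac12\Psi .\tag{28}
$$
The upper bound follows from the first relation in (24) and the maximum principle.

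For the lower bound put $\nu=16\pi a\rho$. By (18) and (19),
$$
2aL(\Psi^*-\Psi)=\sigma_2(P,P^*)-\sigma_2(P)\ge\sqrt{(3+\nu)(3+16\nu)}-(3+\nu)\ge3\nu .
$$
Thus $L(\Psi^*-\Psi)\ge24\pi\rho=2L(V+\Psi)$. The maximum principle gives $2V\ge\Psi^*-3\Psi\ge\Psi^*$, which proves (28). Applying (27) to $\Psi^*$, whose mass is $16M$, gives (9). This completes the proof of Theorem 1.

### F. The averaged deflection

The averaged deflection is the deflection produced by the spherical mean $\bar V$:
$$
\bar\alpha(b)=2b\int_b^\infty\frac{\bar V'(r)\,dr}{\sqrt{r^2-b^2}} .
$$
Exchanging the order of integration gives
$$
-\bar V(b_0)=\frac1\pi\int_{b_0}^\infty\frac{\bar\alpha(b)\,db}{\sqrt{b^2-b_0^2}} .
$$
Under the hypothesis of Theorem 3(b), the right side is at least $2(1-\eta)M/b_0$. Comparison with (9) proves (16), since $4.21^3<75$.

For Theorem 3(a), recall that $\rho_L-\rho$ has zero total mass. Hence $b(\bar\alpha_{\rm GR}-\bar\alpha)/4$ is the mass of its spherical mean outside the cylinder of radius $b$. Fubini's theorem and (25) give
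$$
\mathcal D=\frac43\int r^2(\rho_L-\rho)\,d^3x=\frac a{3\pi}\int\nabla\Psi\cdot\nabla\Theta\,d^3x=-\frac a{3\pi}\int\Theta\,\Delta\Psi\,d^3x .
$$
By (28), $\Theta\le2\Psi$, and by (20), $\Delta\Psi\ge0$. Consequently
$$
\mathcal D\ge\tfrac43X>0,\qquad X\equiv\frac a{2\pi}\int|\nabla\Psi|^2\,d^3x .\tag{29}
$$

The density $\rho_\Psi=\Delta\Psi/4\pi$ is nonnegative. By Section IV D it has mass $M$, zero first moment, and $\int r^2\rho_\Psi\,d^3x=I+X$. The mean of $|\mathbf x-\mathbf x'|^2$ over two independent points drawn from it is therefore $2(I+X)/M$. Jensen's inequality gives
$$
X=2a\iint\frac{\rho_\Psi(\mathbf x)\rho_\Psi(\mathbf x')}{|\mathbf x-\mathbf x'|}\,d^3x\,d^3x'\ge2aM^2\sqrt{\frac{M}{2(I+X)}} .
$$
Thus $X^2(I+X)\ge2a^2M^5$. Inserting $X\le3\mathcal D/4$ proves (15) and completes the proof of Theorem 3.

## V. Constraints from astronomical observations

### A. Rotating bodies

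Slow satellites respond to $\Phi$, whereas light responds to $V/2$. The two therefore measure different quadrupoles.

Let $W_{ij}=-\int\rho\,x_iU_j\,d^3x$ be the Newtonian potential-energy tensor. Its traceless part is $W_{\langle ij\rangle}=\frac1{4\pi}\int U_{\langle i}U_{j\rangle}\,d^3x$. Let $Q_{ij}=\int\rho\,x_{\langle i}x_{j\rangle}\,d^3x$. By (25), the quadrupole of $\Psi$ is $Q_{ij}-aW_{\langle ij\rangle}+O(a^2)$. Equation (8) then gives, up to $O(\omega^{-2})$,
$$
Q^{\rm light}_{ij}=Q_{ij}-\frac5{2\omega}W_{\langle ij\rangle},\qquad
Q^{\rm orbit}_{ij}=Q_{ij}-\frac4\omega W_{\langle ij\rangle}.\tag{30}
$$

Consider a fluid body rotating rigidly about its third axis, with angular velocity $\Omega$ and axial moment of inertia $I_3$. The Newtonian tensor virial theorem gives
$$W_{\langle33\rangle}=-\int\rho\,v_{\langle3}v_{3\rangle}\,d^3x=\tfrac13I_3\Omega^2 .$$
This is nonzero. So for any line of sight other than the axis, the $b^{-3}$ correction is present at all sufficiently large $\omega$.

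Writing $Q_{33}=-\frac23MR^2J_2$, with $R$ the equatorial radius, we obtain
$$
J_2^{\rm light}-J_2^{\rm orbit}=-\frac{3I_3\Omega^2}{4\omega MR^2}+O(\omega^{-2}).\tag{31}
$$
The unobservable matter quadrupole has cancelled. This difference vanishes in GR at the same order.

### B. Lower bounds on $\omega$

For a spherical lens, (8) and (22) give the deflection of any exterior ray:
$$
\alpha=\frac{4M}b\int_0^{\pi/2}p(\xi\sin^3\theta)\sin\theta\,d\theta,\qquad
p(t)=\frac{3+u}{2u(1+u)},\qquad u=\sqrt{1+4t}.\tag{32}
$$
This is the weak-field form of the integral evaluated numerically in Refs. [3,5]. Its expansion is
$$
\alpha=\frac{4M}b-\frac{15\pi M^2}{8\omega b^4}+\frac{512M^3}{35\,\omega^2b^7}-\cdots ,
$$
which reproduces (1). The third term is absent from Ref. [4], and it exceeds the $\omega^{-2}$ terms kept there by a factor of order $b/M$.

The ratio $(1-p(t))/t=2(2u+3)/[u(1+u)^2]$ is decreasing. Hence $\alpha\ge(1-\eta)4M/b$ implies
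$$
1-p(\xi)\le\frac{16\eta}{3\pi}.\tag{33}
$$

The bound of Ref. [4] is also valid without spherical symmetry, to the order at which it was derived. For rays outside a ball about the origin that contains the lens, (10) gives
$$\bar\alpha-\frac{4M}b=5\Big(\bar\alpha_\Psi-\frac{2M}b\Big)+O(\omega^{-2}).$$
Then (17) yields
$$
\bar\alpha(b)\le\frac{4M}b-\frac{15\pi M^2}{8\omega b^4}+O(\omega^{-2}),\tag{34}
$$
where the remainder depends on the lens. So (1) is the extremal case among all shapes.

Table I evaluates (33) and (16). The first three tolerances are those adopted in Ref. [4], where the Earth value is a forecast. For the double pulsar, Hu et al. measured a deflection amplitude of $1.00\pm0.15$ relative to GR [15], and we take $\eta=0.3$. Their orbital elements place the closest ray within about $1.1\times10^7$ m of pulsar B.

**Table I.** Lower bounds on $\omega$, in $\mathrm m^{-2}$.

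| Lens | $M$ (m) | $b_0$ (m) | $\eta$ | Spherical, Eq. (33) | Any shape, Eq. (16) |
|---|---|---|---|---|---|
| Sun | $1477$ | $6.96\times10^8$ | $0.0017$ | $3.7\times10^{-21}$ | $5.8\times10^{-26}$ |
| Jupiter | $1.41$ | $7.15\times10^7$ | $0.17$ | $2.1\times10^{-23}$ | $2.9\times10^{-26}$ |
| Earth | $4.44\times10^{-3}$ | $6.38\times10^6$ | $0.12$ | $1.5\times10^{-22}$ | $1.5\times10^{-25}$ |
| Pulsar B | $1844$ | $1.1\times10^7$ | $0.3$ | $2.6\times10^{-18}$ | $6.3\times10^{-21}$ |

These entries are conditional estimates rather than fits to data. As in Ref. [4], each lens is treated as being at rest, and the tolerance is assumed to hold down to the closest ray. The last column further assumes that it holds for the orientation average. If the data constrain only a larger impact parameter, the bounds scale as $b_0^{-3}$.

## VI. Comparison with other constraints

The spherical solar entry corresponds to $\omega M_\odot^2\gtrsim8.2\times10^{-15}$, in agreement with Ref. [4]. The Jupiter and Earth values in that reference equal the solar value rescaled by $1/\eta$, which amounts to using the solar $M/R$ for both planets. With their own masses and radii, the bounds on $\omega M^2$ become $4\times10^{-23}$ and $3\times10^{-27}$.

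Under the same convention, the double pulsar gives $\omega M_\odot^2\gtrsim5.7\times10^{-12}$. This is about 700 times the solar bound of Ref. [4]. The galaxy bounds of Ref. [5], of order $10^{-44}\,\mathrm m^{-2}$, treat the lens as a KS point mass. Theorems 1 and 3 apply to such lenses without that assumption, including rays that cross the matter.

To first order, our $\Phi$ has the same form as the Gauss–Bonnet potential of Refs. [7,8], with their coupling equal to $1/2\omega$. Those works do not give the corresponding spatial potential, the identity (8), or results at finite $M/\omega r^3$.

We do not claim the strongest numerical bound on $\omega$ from all observations. Tests that use the KS metric for massive bodies are much tighter than light bending. For example, the LAGEOS limit of Ref. [7] corresponds to $\omega$ above roughly $10^{-10}\,\mathrm m^{-2}$. Gravitational-wave dispersion is stronger still in a related theory with spatial curvature-squared terms [16]. At such couplings the weak-field effects found here are too small to observe at present. The advance over earlier work lies in the deflection law and in bounds that need no symmetry.

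## VII. Conclusion

We have determined weak-field light deflection in asymptotically flat IR modified Hořava gravity for every smooth, compactly supported, nonnegative density, every $\omega>0$ and every value of the Cotton coupling. The spatial potential solves one Hessian equation, and one derivative with respect to $\omega$ gives the lapse and the deflection.

The known $b^{-4}$ correction has the same coefficient for all lenses. For a nonspherical lens it can be preceded by a $b^{-3}$ term, which changes sign around the lens and separates the optical quadrupole from the orbital one. The statement that Hořava gravity bends light less than GR thus fails for individual rays. It holds for every lens in the integrated form (15), which together with (16) bounds $\omega$ independently of shape.

These results concern stationary weak fields whose shift is negligible at leading order, the class that contains the KS solution. They do not cover strong fields, moving lenses, or the $\lambda=1$ solutions with a large radial shift [17].

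## References

[1] P. Hořava, Phys. Rev. D **79**, 084008 (2009).

[2] A. Kehagias and K. Sfetsos, Phys. Lett. B **678**, 123 (2009).

[3] T. Harko, Z. Kovács and F. S. N. Lobo, arXiv:0908.2874.

[4] M. Liu, J. Lu, B. Yu and J. Lu, arXiv:1010.6149.

[5] Z. Horváth, L. Á. Gergely, Z. Keresztes, T. Harko and F. S. N. Lobo, arXiv:1105.0765.

[6] V. Enolskii et al., arXiv:1106.4913.

[7] T. Clifton, P. Carrilho, P. G. S. Fernandes and D. J. Mulryne, arXiv:2006.15017.

[8] J. D. Toniato and M. G. Richarte, arXiv:2402.13951.

[9] A. Nicolis and R. Rattazzi, JHEP **06**, 059 (2004).

[10] L. Caffarelli, L. Nirenberg and J. Spruck, Acta Math. **155**, 261 (1985).

[11] C. Wang and J. Bao, arXiv:2203.02646.

[12] L. Gårding, J. Math. Mech. **8**, 957 (1959).

[13] A. Chaljub-Simon and Y. Choquet-Bruhat, Ann. Fac. Sci. Toulouse Math. **1**, 9 (1979).

[14] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, 1983), Chs. 3, 6 and 17.

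[15] H. Hu et al., arXiv:2209.11798.

[16] K. Aoki, M. A. Gorji and S. Mukohyama, arXiv:2005.08428.

[17] D. Capasso and A. P. Polychronakos, arXiv:0911.1535.
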